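\documentclass[12pt]{article}
\usepackage{a4wide,amssymb,amsmath,cite}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\mg}{m_{3/2}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cD}{{\cal D}}
\newcommand{\tev}{\,\textrm{TeV}}
\newcommand{\gev}{\,\textrm{GeV}}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\begin{center}
{\large\bf Axion quality, $\mu$ problem and proton stability\\[1mm]
with anomaly-free gauged R-symmetry}

\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We construct a supergravity model in which a gauged $U(1)_R$ symmetry solves
the $\mu$ problem and the strong CP problem, and in which the sector that
breaks $U(1)_R$ and supersymmetry is fully specified. The charges are rational
and generation independent, and all anomalies cancel without a Green-Schwarz
term. A hidden $SU(8)$ theory with no small parameter cancels the
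Fayet-Iliopoulos term and breaks supersymmetry. After one tuning it has a
Minkowski minimum, where the $U(1)_R$ D-term gives positive squared masses to
all squarks and sleptons and triggers Peccei-Quinn breaking. The $\mu$ term and
seesaw neutrino masses follow. Allowing every gauge-invariant operator, we show
that Peccei-Quinn violation in the potential is of order $\mg^7/M_P^3$ at all
loop orders in the visible sector. With coefficients of order one, the
gravitino may be as heavy as about 600 TeV, compared with about 5 TeV in the
earlier $U(1)_R$ and $Z_{24}^R$ models. The model has six vector-like quark and
lepton-doublet pairs at the axion scale, the smallest number that reaches this
order in its class. An unbroken subgroup of the gauge symmetry makes the proton
and the lightest superparticle exactly stable.
\end{abstract}

\section{Introduction}

A continuous R-symmetry rotates the supercharges, so it can be gauged only in
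supergravity, where it comes with a Planck-sized Fayet-Iliopoulos (FI) term
\cite{Freedman}. The gravitino and all gauginos are charged, and a constant
superpotential is forbidden. The anomaly conditions, the breaking of
supersymmetry (SUSY) and the cancellation of the vacuum energy are therefore
tied together \cite{CD,CFM,KMO}. A symmetry this restrictive is a good candidate
for protecting the Peccei-Quinn (PQ) symmetry \cite{PQ} against
Planck-suppressed operators \cite{quality}.

Choi, Chun and Lee \cite{CCL} showed that a gauged $U(1)_R$ can produce an
accidental PQ symmetry together with the Kim-Nilles $\mu$ term \cite{KN} and
neutrino masses. Their model cancels the mixed anomalies by a Green-Schwarz
term. It assumes hidden fermions that cancel the pure $U(1)_R$ anomalies, and a
further sector that supplies the vacuum expectation value (VEV) $W_0$ of the
superpotential. These assumptions matter for the axion, because any R-charged
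hidden VEV can multiply a PQ-violating operator. The leading operator found
there, $W_0^4Y^2$, gives a potential of order $\mg^6/M_P^2$. R-parity and proton
stability are approximate.

Later work has mostly used discrete R-symmetries. The $Z^R_{24}$ models
\cite{Lee,Baer} allow PQ violation at degree ten in the superpotential, which
again gives $\mg^6/M_P^2$. Harigaya et al.\ \cite{HISY} cancelled the mixed
discrete anomalies with vector-like matter and took insertions of $\mg$ into
account. Bhattiprolu and Martin \cite{BM} found many discrete symmetries that
forbid PQ-violating singlet monomials in the superpotential to high degree.
These analyses start below the scale at which a continuous R-symmetry would be
broken. Protection by a gauged $U(1)_R$ has recently been suggested again in
Ref.~\cite{Unwin}. It has also been pointed out that loops of heavy fields can
violate the PQ symmetry more strongly than the lowest singlet operator does
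\cite{Bonnefoy,DiLuzio}.

In this paper we give a gauged $U(1)_R$ model with no unspecified sector. We
cancel all of its anomalies, find its vacuum, and bound the PQ violation from
all gauge-invariant operators, including their loops. The result is
\be
\delta V={\cal O}\Big(\frac{\mg^2f^{10}}{M_P^8}\Big),
\label{main}
\ee
where $f$ is the VEV that breaks the PQ symmetry. For $f^2\sim\mg M_P$ this is
$\mg^7/M_P^3$, smaller than in Refs.~\cite{CCL,Lee,Baer} by a factor
$\mg/M_P$. R-parity and proton stability become exact. High suppression by
itself can be arranged with other symmetries \cite{BM}. What is new, to our
knowledge, is to obtain it from an anomaly-free continuous R-symmetry, with the
symmetry-breaking sector included and with a bound that holds at every loop
order. The price is vector-like matter at the intermediate scale, which
Ref.~\cite{CCL} does not need.

Several ingredients are known. Casta\~no, Freedman and Manuel \cite{CFM} gave an
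anomaly-free model with a Minkowski vacuum, using irrational charges and extra
light fields. Kitazawa, Maru and Okada \cite{KMO} cancelled the FI term with the
meson of a hidden $SU(2)$ theory and obtained D-term soft masses. Their hidden
sector is the closest to ours. It needs a Yukawa coupling of order $10^{-15}$,
and some allowed superpotential terms must be dropped because they restore
SUSY. We avoid both features by breaking SUSY through a field-dependent gaugino
condensate, in the spirit of Ref.~\cite{FGN}. Our singlet and neutrino couplings
are those of Ref.~\cite{CCK}, a variant of Ref.~\cite{MSY}. The use of different
mass sources for vector-like quarks and leptons is taken from Ref.~\cite{BM}. A
link between proton stability and axion quality was found with an ordinary
$U(1)$ in Ref.~\cite{DGP}.

Section 2 defines the model and checks the anomalies. Section 3 derives the
vacuum and the soft masses, and Section 4 discusses the axion and the stable
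particles. The four appendices contain the singlet minimization, the
classification of singlet operators, the all-loop bound, and the proof that
fewer vector-like pairs would not suffice. We set $M_P=2.4\times10^{18}\gev$ to
one where no confusion can arise.

\section{An anomaly-free model with gauged R-symmetry}

The gauge group is that of the Standard Model (SM) times $SU(8)\times U(1)_R$.
The superpotential has R-charge 2, and the fermion in a chiral superfield of
R-charge $r$ has charge $r-1$. No global symmetry is imposed. We display the
leading couplings and discuss all the others in Section 4.

\subsection{Fayet-Iliopoulos term and the hidden sector}

For a canonical K\"ahler potential the $U(1)_R$ D-term potential is \cite{CFM}
\be
V_D=\frac{g_R^2}{2}D_R^2,\qquad D_R=2+\sum_ir_i|\phi_i|^2 .
\ee
To cancel the constant we introduce one $SU(8)$ flavor $P,\bar P$, and to break
SUSY we add a singlet $Z$. Their charges are
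\be
r_P=-7+\beta,\qquad r_{\bar P}=-7-\beta,\qquad r_Z=28 .
\ee
The number $\beta$ will be fixed by the cubic anomaly. The meson $\cM=\bar PP$
has charge $-14$.

Every monomial in $Z$ and $\cM$ has a charge divisible by 14, so these fields
have no perturbative superpotential at any order. The neutral combination
$Z\cM^2$ can appear in the $SU(8)$ gauge kinetic function,
\be
f_H=f_0-f_1Z\cM^2 .
\ee
When $\cM\neq0$, gaugino condensation in the unbroken $SU(7)$ gives the
Affleck-Dine-Seiberg superpotential \cite{ADS},
\be
W_h=7\Big(\frac{e^{-8\pi^2f_H}}{\cM}\Big)^{1/7}.
\label{Wh}
\ee
The VEVs of $\cM$ and $Z$ preserve a discrete subgroup, under which R-charge is
conserved modulo 14. In the hidden sector this subgroup is broken only by the
condensate $S\propto W_h$, which has charge 2 and is of order $\mg M_P^2$.

\subsection{The $\mu$ term and neutrino masses}

The visible sector contains the fields of the minimal supersymmetric standard
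model (MSSM), two singlets $X,Y$ and seven right-handed neutrinos $N$. Their
charges are shown in Table 1. It also contains the vector-like pairs of Table 2.
The pairs $\Psi_1,\dots,\Psi_4$ have the SM quantum numbers of six copies of
${\bf5}+\bar{\bf5}$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline
 & $Q$ & $U$ & $D$ & $L$ & $E$ & $N$ & $H_u$ & $H_d$ & $X$ & $Y$\\ \hline
$U(1)_R$ & $\frac1{15}$ & $\frac{11}{10}$ & $\frac{11}{30}$ & $\frac1{15}$ &
$\frac{11}{30}$ & $\frac{11}{10}$ & $\frac56$ & $\frac{47}{30}$ & $-\frac15$ &
$\frac{13}5$\\ \hline
$U(1)_{PQ}$ & $\frac12$ & $\frac12$ & $\frac12$ & $\frac32$ & $-\frac12$ &
$-\frac12$ & $-1$ & $-1$ & $1$ & $-3$\\ \hline
\end{tabular}
\caption{Gauged R-charges and accidental PQ charges.}
\end{table}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
Pair & Copies & SM representation & $U(1)_R$ & $U(1)_{PQ}$ & Mass from\\ \hline
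$\Psi_1,\bar\Psi_1$ & 5 & $(\bar3,1,\frac13)$ & $-\frac3{10}\pm\delta_1$ & $\frac32$ & $Y$\\
$\Psi_2,\bar\Psi_2$ & 3 & $(1,2,-\frac12)$ & $-\frac3{10}\pm\delta_2$ & $\frac32$ & $Y$\\
$\Psi_3,\bar\Psi_3$ & 1 & $(\bar3,1,\frac13)$ & $\frac{11}{10}\pm\delta_3$ & $-\frac12$ & $X$\\
$\Psi_4,\bar\Psi_4$ & 3 & $(1,2,-\frac12)$ & $\frac{11}{10}\pm\delta_4$ & $-\frac12$ & $X$\\ \hline
$\Xi_1,\bar\Xi_1$ & 1 & $(\bar3,1,\frac13)$ & $8$ & 0 & $\cM$\\
$\Xi_2,\bar\Xi_2$ & 1 & $(1,2,-\frac12)$ & $8\pm\delta_5$ & 0 & $\cM$\\
$\Xi_3,\bar\Xi_3$ & 3 & $(1,1,0)$ & $8\pm\sigma$ & 0 & $\cM$\\
$\Xi_4,\bar\Xi_4$ & 1 & $(1,1,0)$ & $8\pm2\sigma$ & 0 & $\cM$\\ \hline
\end{tabular}
\caption{Vector-like pairs. The representation and the upper sign refer to the
unbarred field.}
\end{table}

We choose
\be
(\delta_1,\delta_2,\delta_3,\delta_4)=\Big(\frac1{13},\frac17,\frac1{11},\frac1{17}\Big).
\label{deltas}
\ee
The distinct prime denominators prevent the four kinds of $\Psi$ from mixing
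with each other or with MSSM fields. The charges allow the superpotential
\begin{align}
W_v={}&y_uQUH_u+y_dQDH_d+y_eLEH_d+y_\nu LNH_u+\tfrac12\lambda_NXNN\nonumber\\
&+\frac{h}{M_P}X^2H_uH_d+\frac{\kappa}{M_P}X^3Y\nonumber\\
&+Y\sum_{i=1,2}\lambda_i\Psi_i\bar\Psi_i+X\sum_{i=3,4}\lambda_i\Psi_i\bar\Psi_i
+\frac{\cM}{M_P}\sum_i\lambda_i'\,\Xi_i\bar\Xi_i ,
\label{Wv}
\end{align}
which has the accidental PQ symmetry given in the tables. A bare $\mu$ term is
forbidden. The VEV of $X$ generates both $\mu$ and the Majorana masses for the
seesaw mechanism. The $\Psi$ fields get intermediate-scale masses. The $\Xi$
fields get masses of about $M_P/7$, and we treat them as part of the
Planck-scale physics. Thus none of the fields added to cancel anomalies remains
light.

\subsection{Cancellation of the $U(1)_R$ anomalies}

In units of $1/30$, the fermion charges are $-28$ for $Q,L$, $3$ for $U,N$, and
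$-19$ for $D,E$. They are $-5,17,-36,48$ for $H_u,H_d,X,Y$. The average over a
pair is $-39$ for $\Psi_{1,2}$ and $3$ for $\Psi_{3,4}$. In ordinary units the
18 $\Xi$ fermions have average charge 7, the 16 hidden quarks have average
charge $-8$, the fermion in $Z$ has charge 27, and the 76 gauginos have charge
1. The gravitino contributes $-21$ to the gravitational anomaly and $3$ to the
cubic anomaly \cite{CD,CFM}.

The anomalies linear in $R$ depend only on the pair averages. All five vanish:
\begin{align}
SU(8)^2R:\quad&16-2\cdot8=0,\nonumber\\
SU(3)^2R:\quad&6+\tfrac1{30}\big[3(-56+3-19)-10\cdot39+2\cdot3\big]+14=0,\nonumber\\
SU(2)^2R:\quad&4+\tfrac1{30}\big[-12\cdot28+12-6\cdot39+6\cdot3\big]+14=0,\nonumber\\
Y_W^2R:\quad&\tfrac1{30}\big[-120+6-\tfrac{19}3\cdot39+\tfrac{11}3\cdot3\big]
+\tfrac53\cdot7=0,\nonumber\\
({\rm grav})^2R:\quad&\tfrac1{30}\big[-24\cdot28+16\cdot3-12\cdot19+24+12
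-42\cdot39+18\cdot3\big]\nonumber\\
&\qquad+18\cdot7-16\cdot8+27+76-21=0 .
\end{align}
Here $Y_W$ is the hypercharge, and a fundamental representation counts as one in
the non-Abelian sums.

For the $Y_WR^2$ anomaly the MSSM gives $(3\cdot704+25-289)/900=154/75$. The
condition is
\be
\frac{154}{75}-26\delta_1+\frac{78}5\delta_2+\frac25\delta_3-\frac65\delta_4
-28\delta_5=0 .
\ee
It fixes $\delta_5$ to a rational number, $\delta_5\simeq0.0803$.

For the cubic anomaly we first set all the shifts to zero. The fields of Table 1
and the $\Psi$'s give
\be
\frac{-24\cdot28^3+34\cdot3^3-12\cdot19^3+2(17^3-5^3)+48^3-36^3-42\cdot39^3}{30^3}
=-\frac{84059}{750}.
\ee
The other fermions give $18\cdot7^3-16\cdot8^3+27^3+76+3=17744$. Restoring the
shifts with $(q+\delta)^3+(q-\delta)^3=2q^3+6q\delta^2$, we find
\begin{align}
{\rm Tr}\,R^3&=C+294\sigma^2-384\beta^2=C-6(8\beta-7\sigma)(8\beta+7\sigma),\\
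C&=17744-\frac{84059}{750}-117\delta_1^2-\frac{234}5\delta_2^2+\frac95\delta_3^2
+\frac{18}5\delta_4^2+84\delta_5^2\simeq17630.8 .\nonumber
\end{align}
The quadratic form factorizes, so the equation has the rational solution
\be
\beta=\frac1{16}\Big(\frac C{324}+54\Big)\simeq6.776,\qquad
\sigma=\frac1{14}\Big(\frac C{324}-54\Big)\simeq0.030 .
\ee
The anomalies that do not involve $R$ cancel as in the MSSM, and the number of
$SU(2)$ doublets is even. The model is therefore anomaly free. Since all charges
are rational, $U(1)_R$ is compact and its FI term is quantized, as required in
Ref.~\cite{Seiberg}.

\section{Vacuum and soft mass parameters}

In this section we take the K\"ahler potential to be canonical, neglect the
kinetic mixing of $U(1)_R$ with hypercharge, and use the tree-level potential
that follows from $W_h+W_v$. Corrections are discussed at the end.

\subsection{The Minkowski minimum}

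On the $SU(8)$ D-flat direction we write $P=\bar P=\varphi/\sqrt2$ for the
nonzero components. Then $K=|\varphi|^2+|Z|^2$, and Eq.~(\ref{Wh}) becomes
\be
W_h\propto\varphi^{-2/7}e^{\gamma Z\varphi^4},\qquad\gamma=\frac{2\pi^2}7f_1 .
\ee
A phase rotation of $Z$ makes $\gamma$ positive. Let $u=|\varphi|^2$, $t=|Z|$,
$\omega=\gamma Z\varphi^4=\gamma tu^2e^{i\alpha}$ and $G=K+\ln|W_h|^2$. We have
$\varphi G_\varphi=u-\frac27+4\omega$ and $ZG_Z=t^2+\omega$, so
\begin{align}
V&=e^G(\Sigma-3)+\frac{g_R^2}2D_R^2,\qquad D_R=2-7u+28t^2,\nonumber\\
\Sigma&=\frac{|u-\frac27+4\omega|^2}u+\frac{|t^2+\omega|^2}{t^2}.
\label{Vh}
\end{align}

The gauge couplings are much larger than $\mg/M_P$, so we first minimize on the
surface $D_R=0$. There $u=\frac27+4t^2$ and
\be
\Sigma=\frac{|t+\gamma u^2e^{i\alpha}|^2}{k^2},\qquad
k=\Big(\frac u{u+16t^2}\Big)^{1/2}.
\ee
The triangle inequality gives
\be
\sqrt\Sigma\ \ge\ \sqrt3+\frac{u^2}k\big(\gamma-\Gamma(t)\big),\qquad
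\Gamma(t)=\frac{t+\sqrt3\,k}{u^2}.
\label{ineq}
\ee
For $t>0$ and $\gamma\ge\Gamma(t)$, equality holds only at $\alpha=\pi$.

The derivative of $\Gamma$ is given by
\be
u^3\Gamma'(t)=\frac27-12t^2-4\sqrt3\,t\,(3k+5k^3).
\label{Gp}
\ee
The right side is positive at $t=0$. Since $k\ge1/\sqrt5$, it is negative for
all $t\ge0.024$. For $t\le0.024$ we have $d\ln k/d\ln t\ge-70t^2>-\frac13$, so
$tk$ and $tk^3$ increase and the right side strictly decreases. Hence $\Gamma$
has a single maximum, which is nondegenerate. Iterating Eq.~(\ref{Gp}) once from
$k=1$ locates it at
\be
t_*\simeq5.16\times10^{-3},\qquad u_*\simeq0.2858,\qquad
\gamma_*\equiv\Gamma(t_*)\simeq21.25 .
\ee

We now tune $\gamma=\gamma_*$, which is the usual tuning of the cosmological
constant. By Eq.~(\ref{ineq}), $V\ge0$ on the whole D-flat surface of the hidden
sector. At finite field values it vanishes only at $t=t_*$, $\alpha=\pi$. This
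point is a Minkowski minimum with broken SUSY, since $\Sigma=3$. Both real
scalars there have squared mass close to $96\,\mg^2/u_*$, that is, a mass of
about $18\,\mg$.

The parameters are of moderate size: $\gamma_*$ corresponds to $f_1\simeq7.5$,
and $\mg=100\tev$ to $f_0\simeq2.9$. The VEVs are $|P|\simeq0.38M_P$ and
$|Z|\simeq0.005M_P$.

To restore finite $g_R$, write the D-term potential as
$\zeta D_R-\zeta^2/2g_R^2$ with an auxiliary variable $\zeta$, and do the same
for $SU(8)$. In the limit just used, $\zeta$ is a Lagrange multiplier. The
constrained minimum is nondegenerate, so it persists by the implicit function
theorem. The relative corrections are of order $\mg^2/g^2M_P^2$, where $g$ is
either gauge coupling.

\subsection{Soft terms from $U(1)_R$ mediation}

Define $w=\sqrt3\,kt\simeq8.93\times10^{-3}$ at the minimum, so that $ZG_Z=-w$
and $\varphi G_\varphi=-4w$. Stationarity of Eq.~(\ref{Vh}) with respect to $u$
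at fixed $t$ gives $7g_R^2D_R=\mg^2\,\partial_u\Sigma$. Using $\Sigma=3$, we
obtain
\be
g_R^2D_R=\frac{\mg^2}{7u}\Big[12-4w-\frac{16w(w-4t^2)}u\Big]\simeq5.98\,\mg^2 .
\ee
The scalar soft masses are then
\be
m_i^2=\mg^2+r_ig_R^2D_R\simeq(1+5.98\,r_i)\,\mg^2 .
\ee
All MSSM R-charges are positive and generation independent, so the same is true
of the squared masses. In units of $\mg^2$,
\begin{gather}
m^2_{Q,L}\simeq1.40,\quad m^2_{U}\simeq7.58,\quad m^2_{D,E}\simeq3.19,\quad
m^2_{H_u}\simeq5.98,\quad m^2_{H_d}\simeq10.4,\nonumber\\
m_X^2\simeq-0.196,\qquad m_Y^2\simeq16.5 .
\label{soft}
\end{gather}
A superpotential monomial of degree $n$ in the visible fields has the A-term
\be
A_n=(n-3+\varphi G_\varphi+ZG_Z)\,\mg=(n-3-5w)\,\mg ,
\ee
so $A_3\simeq-0.045\,\mg$ and $A_4\simeq0.955\,\mg$.

The negative $m_X^2$ breaks the PQ symmetry. As shown in Appendix A,
\be
f\equiv|\langle X\rangle|\simeq0.51\sqrt{\frac{\mg M_P}\kappa},\qquad
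|\langle Y\rangle|\simeq0.015\,f .
\label{vevs}
\ee
The Higgs mass parameters become
\be
|\mu|\simeq0.26\,\frac h\kappa\,\mg,\qquad |B|\simeq0.93\,\mg .
\ee
Both are of the order of the soft masses for $h\sim\kappa$. In Ref.~\cite{CCL},
by comparison, $B\simeq7.5\,\mg$ and $h/\kappa\sim10^3$.

These minima are nondegenerate apart from the axion direction. They therefore
survive, with $\gamma$ retuned, for an open set of higher-order K\"ahler and
gauge kinetic terms. Large corrections can change the numbers, and we then
require $m_X^2<0<m_Y^2$ at the scale $f$. The allowed K\"ahler term
$|Z|^2|H_u|^2$ shifts $m^2_{H_u}$ without moving the hidden or singlet VEVs, and
can be used to tune the electroweak scale. The suppression of PQ violation and
the selection rules below depend only on the charges and on the orders of
magnitude of the VEVs.

\section{Axion quality and stable particles}

\subsection{The strong CP problem}

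The color and electromagnetic anomalies of the PQ symmetry are
\be
2{\cal N}=6+15-1=20,\qquad{\cal E}=6+5+9-\frac13-3=\frac{50}3 .
\ee
In each sum the first term comes from the MSSM and the others from the $\Psi$
fields. The Goldstone boson is thus a QCD axion, with
\be
f_a=\frac{\sqrt{2(|X|^2+9|Y|^2)}}{20}\simeq
\frac{1.8\times10^{10}\gev}{\sqrt\kappa}\Big(\frac{\mg}{100\tev}\Big)^{1/2},
\qquad\frac{\cal E}{\cal N}=\frac53 .
\ee
Its photon coupling is proportional to ${\cal E}/{\cal N}-1.92(4)\simeq-0.25$
\cite{GdC}. Without the vector-like fields this factor would be $0.08$.

We now add every gauge-invariant term to the superpotential, the K\"ahler
potential and the gauge kinetic functions, together with all higher-derivative
terms. Their coefficients are of order one in Planck units. Appendix B shows
that a PQ-violating superpotential monomial in $X$ and $Y$ has degree at least
18 unless it contains the condensate. The leading effects come from K\"ahler
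terms and from terms with condensate insertions, for example
\be
\delta K=\frac{X^5Y^{\dagger5}\cM^\dagger}{M_P^{10}}+{\rm h.c.}
\ee
This term gives a potential of the size in Eq.~(\ref{main}). Appendix C shows
that no operator gives a parametrically larger one, at tree level or through
any number of visible-sector loops.

The shift of the vacuum angle is $\bar\theta\sim\delta V/\chi$, where
$\chi\simeq(75.5\,{\rm MeV})^4$ is the QCD topological susceptibility
\cite{GdC}. Setting all numerical coefficients to one,
\be
|\bar\theta|\lesssim3\times10^{-15}\Big(\frac{\mg}{10\tev}\Big)^2
\Big(\frac f{10^{12}\gev}\Big)^{10}.
\ee
Table 3 compares this with the earlier models on the same footing. The powers in
the table are derived, while the numbers are order-of-magnitude estimates.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Symmetry & $\delta V$ & $\bar\theta$ at $\mg=100\tev$ & Largest $\mg$\\ \hline
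$U(1)_R$ of Ref.~\cite{CCL} & $\mg^6/M_P^2$ & $5\times10^{-3}$ & $5\tev$\\
$Z_{24}^R$ \cite{Lee,Baer} & $\mg^6/M_P^2$ & $5\times10^{-3}$ & $5\tev$\\
$U(1)_R$ of this paper & $\mg^7/M_P^3$ & $2\times10^{-16}$ & $600\tev$\\ \hline
\end{tabular}
\caption{PQ violation for $f^2=\mg M_P$ and unit coefficients. The first two
rows use the leading operators quoted in those papers. The last column imposes
$|\bar\theta|<10^{-10}$.}
\end{table}

The vector-like fields speed up the running of the gauge couplings. With
superpartners at $100\tev$ and the $\Psi$'s at $10^{10}\gev$, one-loop running
gives $\alpha^{-1}_{1,2,3}(M_P)\simeq3.3,\ 9.5,\ 12.3$. There is no Landau pole
below $M_P$, although hypercharge is close to one. Appendix D shows that
Eq.~(\ref{main}) cannot be reached with fewer than six pairs in this class of
models.

\subsection{Proton stability and dark matter candidates}

Consider the gauge transformation
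\be
\Omega=\exp\Big[10\pi i\Big(R+\frac{11}{15}Y_W\Big)\Big].
\ee
It acts trivially on the superspace coordinates and on $\cM$, $Z$, $S$, $X$,
$Y$, $H_u$ and $H_d$, so it is unbroken. From Table 1, the value of
$5(R+\frac{11}{15}Y_W)$ modulo one is $-\frac1{18}$ for $Q$, $\frac1{18}$ for
$U,D$, and $\frac12$ for $L,E,N$. On these superfields $\Omega$ therefore equals
$\exp[2\pi i({\sf L}/2-{\sf B}/6)]$, where ${\sf B}$ and ${\sf L}$ are baryon
and lepton number. Every process among light particles obeys
\be
\Delta{\sf B}\equiv3\,\Delta{\sf L}\pmod6 .
\ee
This is the selection rule of proton hexality \cite{hexality}. Baryon number
changes only in multiples of three, so proton decay and neutron-antineutron
oscillation are exactly forbidden. In addition $\Delta({\sf B}-{\sf L})$ is
even, so R-parity is exact.

The dark matter candidates are thus the axion and the lightest superparticle.
The model also has domain walls and long-lived or stable $\Psi$ particles. We
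must therefore assume that the hidden condensate and the singlet VEVs are
present during inflation, and that the later temperature stays well below the
$\Psi$ masses.

\section{Conclusion}

We have constructed an anomaly-free gauged $U(1)_R$ model in which the same
symmetry controls SUSY breaking, the soft masses, the $\mu$ term, neutrino
masses, the axion and proton stability. The hidden sector has a Minkowski
minimum, and its large VEVs conserve R-charge modulo 14. This property allowed
us to classify the PQ-violating operators and to bound their effect at all loop
orders in the visible sector. The result improves on Ref.~\cite{CCL} by a factor
$\mg/M_P$ and removes its assumptions about anomaly cancellation and the origin
of $W_0$.

The model has costs. The vacuum energy and the electroweak scale are tuned, the
visible vacuum is only a local minimum, and some Planck-scale fields have
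charges with large denominators. We have not computed the low-energy
superpartner spectrum or the relic abundances, and the stau-decay analysis of
Ref.~\cite{CCL} does not carry over directly.

\def\theequation{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: The singlet vacuum}

We absorb the factor $e^{K/2}$ into the couplings and take $\kappa>0$. The
A-term fixes the phase of $X^3Y$ and leaves the axion direction flat. The
potential is then
\be
V=\kappa^2|X|^6+(m_Y^2+9\kappa^2|X|^4)|Y|^2+m_X^2|X|^2-2A_4\kappa|X|^3|Y| .
\ee
Let $x=\kappa|X|^2/\mg$, and measure the soft terms in units of $\mg$.
Minimizing over $|Y|$ gives
\be
\frac{|Y|}{|X|}=\frac{A_4x}{m_Y^2+9x^2},\qquad
V=\frac{\mg^3}\kappa\Big[x^3-\frac{A_4^2x^3}{m_Y^2+9x^2}+m_X^2x\Big].
\ee
The second derivative of the bracket is
\be
6x-\frac{6A_4^2m_Y^2\,x\,(m_Y^2-3x^2)}{(m_Y^2+9x^2)^3}\ \ge\
6x\Big(1-\frac{A_4^2}{m_Y^2}\Big)>0 .
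\ee
The bracket has negative slope at $x=0$ and grows at large $x$, so it has a
unique minimum. With Eq.~(\ref{soft}) the minimum lies at $x\simeq0.262$ and
$|Y/X|\simeq0.0146$, which is Eq.~(\ref{vevs}). The $B$ parameter receives the
A-term and a cross term from $|F_X|^2$, giving $|B|=A_4-6x|Y/X|\simeq0.93$.

The scalars in $\Psi$, $\Xi$ and $N$ have supersymmetric masses far above the
soft terms, so they are stable at the origin. As is common with messenger
couplings, there are lower points at which $\Psi\bar\Psi$ cancels $F_Y$.
Rescaling the fields by $f$ and distances by $1/\mg$ indicates a tunnelling
action proportional to $(f/\mg)^2\gtrsim10^{12}$. We have not computed its
coefficient.

\def\theequation{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: PQ-violating singlet operators}

We label the K\"ahler term $X^aY^bS^g$ by the integer vector $v=(a,b,g)$, where
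a negative exponent denotes the conjugate field. The superpotential term
$X^aY^bS^c$ is labelled by $(a,b,c-1)$. Since any function of $Z$ and $\cM$ may
multiply these terms, we impose R-invariance only modulo 14:
\be
13b-a+10g\equiv0\pmod{70}.
\label{lattice}
\ee
The PQ charge is $a-3b$, and Eq.~(\ref{lattice}) is equivalent to
\be
a-3b=10j,\qquad g\equiv j-b\pmod7,\qquad j\in\mathbb Z .
\label{lattice2}
\ee
In particular $a+b$ is even.

Let $\epsilon=f/M_P$. For $\kappa\lesssim1$ we have
$\mg/M_P\lesssim\epsilon^2$. We therefore define the weight
$\|v\|=|a|+|b|+2|g|$, and claim that
\be
\|v\|\ge10\qquad\text{whenever }j\ne0 .
\label{ten}
\ee
By conjugation we may take $j>0$. As $a+b$ is even, only $|a|+|b|\le8$ needs
checking. Then $10j\le3(|a|+|b|)\le24$, so $j$ is 1 or 2. The complete list is
\begin{center}
\begin{tabular}{|c|cccc|cc|}
\hline
$(a,b)$ & $(7,-1)$ & $(4,-2)$ & $(1,-3)$ & $(-2,-4)$ & $(2,-6)$ & $(-1,-7)$\\ \hline
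$j$ & 1 & 1 & 1 & 1 & 2 & 2\\
least $|g|$ & 2 & 3 & 3 & 2 & 1 & 2\\
least $\|v\|$ & 12 & 12 & 10 & 10 & 10 & 12\\ \hline
\end{tabular}
\end{center}
which proves Eq.~(\ref{ten}). The vector $(5,-5,0)$ also attains the bound.

A superpotential term without $S$ has $g=-1$ and $a,b\ge0$. Reducing
Eq.~(\ref{lattice}) modulo 14 gives $a+b\equiv4$. The only solution of degree
four is $X^3Y$. Hence
\be
a+b\ge18\qquad\text{for }g=-1,\quad a,b\ge0,\quad j\ne0 .
\label{eighteen}
\ee

Each $d^2\theta$ integration supplies a factor of order $\mg$. A K\"ahler term,
or a superpotential term with $c\ge1$, thus contributes at most
$\mg^2M_P^2\epsilon^{\|v\|}$ to the potential. A PQ-violating superpotential
term with $c=0$ contributes at most $\mg M_P^3\epsilon^{18}$, which is far
smaller at the scales of interest. This establishes Eq.~(\ref{main}) for singlet
operators at tree level.

\def\theequation{C.\arabic{equation}}
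\setcounter{equation}{0}
\section*{Appendix C: PQ violation at all loop orders}

We now include operators with $\Psi$, $N$ and MSSM fields. We work in the
effective theory below the hidden-sector scales, where the hidden and
supergravity multiplets appear as background superfields. These are functions of
$Z$, $\cM$ and the compensator, with R-charges divisible by 14, and the
condensate $S$. The VEVs of $X$ and $Y$ are also treated as backgrounds. A pair
of superderivatives $\cD^2$ acting on any background gives a factor of order
$\mg\lesssim\epsilon f$.

We count powers of $\epsilon$, treating dimensionless couplings, the ratio $Y/X$
and logarithms as of order one. Power divergences only renormalize operators
that are already included, so we drop them. The SM gauge interactions are
treated perturbatively, and the anomaly, which gives the desired axion coupling,
is left aside.

\medskip\noindent{\it Charges of a vertex.}
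Assign to each visible superfield a vector $(a,b,\rho)$ as follows:
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $X$ & $Y$ & $H_{u,d}$ & $Q,U,D$ & $L,\Psi_{1,2},\bar\Psi_{1,2}$ &
$E,N,\Psi_{3,4},\bar\Psi_{3,4}$\\ \hline
$a$ & 1 & 0 & $\frac12$ & $-\frac14$ & 0 & $-\frac12$\\
$b$ & 0 & 1 & $\frac12$ & $-\frac14$ & $-\frac12$ & 0\\
$\rho$ & 0 & 0 & 0 & $\frac12$ & $\frac12$ & $\frac12$\\ \hline
\end{tabular}
\end{center}
A field strength $W_\alpha$ has the vector $(0,0,\frac12)$, a superderivative
$\cD_\alpha$ has $(0,0,-\frac12)$, and conjugation reverses all signs. The PQ
charge is $a-3b$, and the gauged charge is
\be
R=2\rho+\frac{13b-a}5-\frac{19}{30}{\sf B}-\frac{11}{15}Y_W^{\rm MSSM}
+\sum_{i=1}^4\delta_i\nu_i .
\label{Rdec}
\ee
Here $\nu_i$ is the number of $\Psi_i$ minus that of $\bar\Psi_i$, while
${\sf B}$ and $Y_W^{\rm MSSM}$ count MSSM fields only.

A vertex is a visible operator of dimension $n$ and total vector $(a,b,\rho)$,
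multiplied by $S^c$ and by other hidden backgrounds. Set $s=1$ for an F-term and
$s=0$ for a D-term. An F-term contains only chiral superfields, $W_\alpha$ and
spacetime derivatives, so it has $\rho\ge0$ and $c\ge0$. At the scale $f$ the
vertex is of order $\epsilon^p$, and it carries a charge $\eta$, where
\be
p=n-2-s+2|c|,\qquad\eta=\rho-s .
\ee
Any operator can be built from $\Phi$, $\cD\Phi$, $\cD^2\Phi$, $W_\alpha$,
$\cD W$, their conjugates and spacetime derivatives, with $\Phi$ a chiral
superfield. Checking these factors one at a time gives
\be
n\ge|a|+|b|+|\rho|,\qquad n\ge2|\rho| .
\label{dim}
\ee

Call a vertex exceptional if it carries nonzero ${\sf B}$ or $\nu_i$. Apart from
the $\delta_i$, all R-charges in the effective theory are multiples of $1/30$.
By Eq.~(\ref{deltas}), each $\nu_i$ must then be a multiple of $1/\delta_i\ge7$.
If all $\nu_i$ vanish, SM gauge invariance makes $Y_W^{\rm MSSM}$ zero and
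${\sf B}$ an integer. The first two terms of Eq.~(\ref{Rdec}) are multiples of
$1/20$, so ${\sf B}$ is a multiple of three. A nonzero ${\sf B}$ then needs at
least nine quark fields. In either case,
\be
n\ge7,\qquad p\ge4\qquad\text{for an exceptional vertex.}
\label{exc}
\ee

Call the other vertices ordinary. For them $a$, $b$ and $\rho$ are integers. To
see this, note that the $\Psi$'s contribute integers when all $\nu_i=0$. So do
the spinorial factors, by Lorentz invariance. Let $n_Q,n_L,n_H$ be the net
numbers of quark, lepton and Higgs doublets. For ${\sf B}=0$, both $b$ and
$a+\rho$ equal $(n_Q+n_L+n_H)/2$ modulo one, and this is an integer by $SU(2)$
invariance. R-invariance says that
\be
v=(a,b,\eta+c)
\ee
satisfies Eq.~(\ref{lattice}). Since $b$ and $2\rho$ are integers, so is $a$,
and hence so is $\rho$. The results of Appendix B therefore apply to $v$. No
single field satisfies these conditions, so $n\ge2$.

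\medskip\noindent{\it Two inequalities.}
Every ordinary vertex obeys
\be
p\ge|\eta| .
\label{I1}
\ee
There are four cases.
\begin{itemize}
\item If $|\rho|\ge2$, Eq.~(\ref{dim}) gives
$p\ge2|\rho|-2-s\ge|\rho|-s=|\eta|$. In the remaining cases $|\rho|\le1$, and so
$|\eta|\le1$.
\item If $c\ne0$, then $p\ge n-1\ge1$.
\item If $c=0$ and $|\eta|=1$, Eqs.~(\ref{lattice2}) and (\ref{ten}) give
$|a|+|b|\ge4$. Thus $n\ge4$ and $p\ge1$.
\item If $c=\eta=0$, the inequality could fail only for an F-term made of two
fields with $\rho=\frac12$. Such a term has $a+b=-1$, whereas $a+b$ must be
even.
\end{itemize}

Every ordinary vertex that violates the PQ symmetry also obeys
\be
p+|\eta|\ge8 .
\label{I2}
\ee
For a D-term, or an F-term with $\rho\ge1$, we have $|\rho|=|\eta|+s$. Then
Eqs.~(\ref{dim}) and (\ref{ten}) give
\be
p+|\eta|\ge|a|+|b|+2|\eta|+2|c|-2\ge\|v\|-2\ge8 .
\ee
An F-term with $\rho=0$ contains only $X$, $Y$ and Higgs fields. It has
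$a,b\ge0$ and $p+|\eta|\ge a+b+2c-2$. For $c\ge1$ the right side is
$\|v\|\ge10$. For $c=0$ it is at least 16, by Eq.~(\ref{eighteen}).

\medskip\noindent{\it Supergraphs.}
Integrating out the modes with mass or momentum of order $f$ produces local
operators in the backgrounds and the light fields. The remaining theory has no
mass parameter parametrically above $\mg$. A product of light fields of total
dimension $\ell$ thus contributes at most $\mg^\ell$, whether it is closed into
loops or replaced by Higgs VEVs.

The superpotential of $X$ and $Y$ alone is not renormalized \cite{GSR}, and was
treated in Appendix B. By dimensional analysis, any other supergraph with
vertices labelled by $i$ contributes
\be
\delta V\lesssim\mg^2f^2\,\epsilon^{\,q+\sum_ip_i}.
\label{graph}
\ee
If the graph generates a D-term, $q$ is $\ell$ plus the number of factors
$\cD^2$ or $\bar\cD^2$ acting on backgrounds. If it generates an F-term, then
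$\ell\ge2$ and $q=\ell-1$.

The propagators respect the R-symmetry with charges $2\rho$, under which all
backgrounds are neutral. The total charge $\sum_i\eta_i$ must therefore be
carried by the generated operator. Its light fields have $|\rho|\le\ell/2$, with
$\rho\ge0$ in an F-term. In both cases,
\be
q\ge\Big|\sum_i\eta_i\Big| .
\label{cons}
\ee

Suppose first that all vertices are ordinary. A PQ-violating graph contains a
PQ-violating vertex, which we label $i=1$. Equations (\ref{I1}), (\ref{cons})
and (\ref{I2}) give
\be
q+\sum_ip_i\ \ge\ p_1+\sum_{i\ne1}|\eta_i|+\Big|\sum_i\eta_i\Big|
\ \ge\ p_1+|\eta_1|\ \ge\ 8 .
\ee
If there are two or more exceptional vertices, Eqs.~(\ref{exc}) and (\ref{I1})
give $\sum_ip_i\ge8$ directly. If there is exactly one, it has all $\nu_i=0$,
because no $\Psi$ is an external field. It then has $|{\sf B}|\ge3$, so
$\ell\ge9$ and $q\ge8$. In every case Eq.~(\ref{graph}) gives
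$\delta V\lesssim\mg^2f^2\epsilon^8$, which is Eq.~(\ref{main}).

\def\theequation{D.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix D: The number of vector-like pairs}

Keep the first two lines of Eq.~(\ref{Wv}), but let the R-charges, including
that of $\cM$, be arbitrary. Take $n$ triplet pairs and $n$ doublet pairs of the
types in Table 2. Let $n_3$ of the triplet pairs and $n_2$ of the doublet pairs
get their masses from $X$, and the rest from $Y$. Further pairs may get masses
from powers of $\cM$. We show that for $n\le5$ there is always an allowed
PQ-violating vector of weight less than ten.

Let $T_3$ and $T_2$ be the summed R-charges of the mass sources of the triplet
and doublet pairs. The color anomaly of $R$ vanishes when $T_3=6r_X$. The
electromagnetic anomaly minus $\frac83$ times the color anomaly is
$-6-2r_X+T_3-T_2$. Here $-6$ comes from the gauginos and $-2r_X$ from the
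higgsinos, while the quark and lepton contributions cancel. Hence
$T_2=4r_X-6$. These two conditions and the coupling $X^3Y$ show that the vectors
\be
v_0=(3,1,-1),\qquad v_1=(6-n_3,\,n_3-n,\,0),\qquad v_2=(n_2-4,\,n-n_2,\,3)
\ee
are neutral modulo $r_\cM$. All their integer combinations label allowed
K\"ahler terms.

For $n\le5$ the vector $v_1$ violates the PQ symmetry and has weight $6+n-2n_3$.
This is less than ten unless $n_3=0$ and $n$ is 4 or 5. Three cases remain.
\begin{itemize}
\item If $n_2=0$, then $v_1+v_2=(2,0,3)$ has weight 8.
\item If $n=n_2=4$, then $2v_0-v_1+v_2=(0,6,1)$ has weight 8.
\item Otherwise $v_0+v_2=(n_2-1,\,n-n_2+1,\,2)$ has weight $n+4\le9$, and its PQ
charge $4n_2-3n-4$ is nonzero.
\end{itemize}
Six pairs are therefore necessary for Eq.~(\ref{ten}). The model of Section 2,
with $(n,n_3,n_2)=(6,1,3)$, shows that they are sufficient.

\end{document}
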